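\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathbf{RT}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Ramsey--Tur\'an densities at and below\\ the inverse Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey--Tur\'an density of $K_s$ can drop when the independence number passes the inverse Ramsey number $\Q(t,n)$. We study these phase transitions for all $s$ and all $t\ge3$. We find the point where each of them starts and the order of the initial drop. We prove a general upper bound on the density after the transition, and show that it is sharp for at least half of the residue classes of $s$ modulo $t$. In particular, we determine $\RT(n,K_s,o(\sqrt{n\log n}))$ up to $o(n^2)$ for every $s$ not divisible by $3$.

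The first remaining case is $K_6$, where the density is conjectured to be $1/6$. We prove a relaxed form of this conjecture: we construct graphs with $n^2/6-o(n^2)$ edges and independence number $o(\sqrt{n\log n})$ in which every triangle has $o(n)$ common neighbors. The constant $1/6$ is best possible.

\medskip
Keywords: Ramsey, Tur\'an, independence number, phase transition, random blow-up
\end{abstract}

\section{Introduction}

\textbf{Notation.} All graphs are simple. We write $e(G)$ for the number of edges of $G$ and $\alpha(G)$ for its independence number. Logarithms are natural, asymptotic notation refers to $n\to\infty$, and we ignore rounding where it plays no role. The Ramsey number $\R(t,m)$ is the least $n$ for which every $n$-vertex graph $G$ with $\alpha(G)<m$ contains a $K_t$. Its inverse $\Q(t,n)$ is the least independence number of a $K_t$-free graph on $n$ vertices.

\begin{definition}
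Let $\RT(n,H,m)$ be the largest number of edges in an $H$-free graph $G$ on $n$ vertices with $\alpha(G)<m$. If $m=m(n)$ and $\RT(n,H,m)=cn^2+o(n^2)$, then $c$ is the \emph{Ramsey--Tur\'an density} of $H$ at $m$.
\end{definition}

Balogh, Hu and Simonovits~\cite{BHS} asked how the density of $K_s$ changes as $m$ decreases. They showed that it has drops, called \emph{phase transitions}, at the functions $\Q(t,n)$. This leaves two basic questions for each pair $(s,t)$. Where exactly does the density start to fall, and to what value does it fall?

We answer the first question for all $s$ and all $t\ge 3$ in Theorem~\ref{thm:window}. We answer the second whenever the residue of $s-1$ modulo $t$ is less than $t/2$, and give an upper bound for the other residues, in Theorem~\ref{thm:upper} and Corollary~\ref{cor:exact}.

For the other residues the missing ingredient is a construction. The smallest case is $K_6$ with $m=o(\sqrt{n\log n})$. Here the known upper bound $1/6$ is proved by finding a triangle with linearly many common neighbors. In Theorem~\ref{thm:book} we show that $1/6$ is the exact threshold for such a triangle. Our graphs are not claimed to be $K_6$-free, so \emph{the density of $K_6$ itself is not determined in this paper}.

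Section~\ref{sec:history} reviews earlier work and Section~\ref{sec:results} states the results. The tools are collected in Section~\ref{sec:tools}. Section~\ref{sec:cliques} contains the proofs for cliques, Section~\ref{sec:book} the construction, and Section~\ref{sec:open} some open problems.

\section{History}\label{sec:history}

\subsection{Ramsey Numbers}

Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim} proved that $\R(3,m)=\Theta(m^2/\log m)$, so $\Q(3,n)=\Theta(\sqrt{n\log n})$. Hefty, Horn, King and Pfender~\cite{HHKP} improved the constant in the lower bound by superimposing two blow-ups of random graphs. Our construction is built on their idea.

For every fixed $t\ge3$ there is a $c_t>0$ such that
\begin{equation}\label{eq:ramsey}
c_t\frac{m^{t-1}}{(\log m)^{2t-4}}\le \R(t,m)\le m^{t-1}.
\end{equation}
The upper bound is that of Erd\H os and Szekeres, and the lower bound is a recent theorem of Brada\v c~\cite{Bra}. (The power of the logarithm has since been improved, see~\cite{OAI}, but we do not need this.) Several results of~\cite{BHS} assumed a polynomial gap between $\R(t-1,m)$ and $\R(t,m)$, which \eqref{eq:ramsey} now provides. We use it in the following form. For large $n$,
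\begin{equation}\label{eq:gap}
\R(t,m)=O(n)\ \Longrightarrow\ \R(t-1,m)\le n^{1-1/t},
\qquad
\R(t,m)=\Omega(n)\ \Longrightarrow\ \R(t+1,m)>n .
\end{equation}
Disjoint unions show that $\R(t,jm)-1\ge j(\R(t,m)-1)$. Hence $m=o(\Q(t,n))$ implies $\R(t,m)=o(n)$.

\subsection{History of Ramsey--Tur\'an Theory}

The first transition, at $\Q(2,n)=n$, is well understood. The densities at $o(n)$ were found by Erd\H os and S\'os~\cite{ES} for odd cliques, by Szemer\'edi~\cite{Sz} and Bollob\'as and Erd\H os~\cite{BE} for $K_4$, and by Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} for all even cliques.

For $t\ge3$ the standard lower bound comes from the following construction~\cite{ES,BHS}.

\begin{construction}\label{con:join}
Take a complete $r$-partite graph, and put into its $i$-th class a $K_{t_i+1}$-free graph with independence number less than $m$. The result is $K_{t_1+\dots+t_r+1}$-free and has independence number less than $m$. The $i$-th class can have any size less than $\R(t_i+1,m)$.
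\end{construction}

In the other direction, a theorem of Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} gives
\begin{equation}\label{eq:EHSSS}
\RT(n,K_s,m)\le\frac12\Big(1-\frac{t}{s-1}\Big)n^2+o(n^2)\qquad\text{if }\R(t,m)=o(n).
\end{equation}
This matches Construction~\ref{con:join} when $t$ divides $s-1$. Sudakov~\cite{Su} proved that $K_{2t}$ has density $0$ at $\Q(t,ne^{-\omega\sqrt{\log n}})$ whenever $\omega\to\infty$. Balogh, Hu and Simonovits~\cite{BHS} extended this to larger cliques and proved that $K_5$ has density $0$ at $o(\sqrt{n\log n})$.

Later progress on the densities at $o(\Q(t,n))$ concerned particular cliques. Kim, Kim and Liu~\cite{KKL} proved that $K_8$ has density $1/4$ at $o(\sqrt{n\log n})$. Balogh, Chen, McCourt and Murley~\cite{BCMM} improved \eqref{eq:EHSSS} for several pairs with $s\le13$, and Balogh, Brada\v c and Lidick\'y~\cite{BBL} obtained further upper bounds from weighted Tur\'an theorems. It is conjectured in~\cite{BCMM} that $K_6$ has density $1/6$ at $o(\sqrt{n\log n})$. More generally, \cite{BHS} asks for $K_{2t}$-free graphs attaining the upper bound $\frac{t-1}{4t}$ at $o(\Q(t,n))$.

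\section{New Results}\label{sec:results}

For $s>t\ge3$ let
\[
\Lambda(s,t)=\max\ \sum_{i=1}^p\frac{t\,a_i}{a_i+t-1},
\]
where the maximum is over all $p\ge1$ and all positive integers $a_1,\dots,a_p$ such that
\[
(t-1)(a_1+\dots+a_p)+p\le s-1.
\]

\begin{theorem}\label{thm:upper}
Let $s>t\ge3$. If $\R(t,m)=o(n)$, then
\[
\RT(n,K_s,m)\le\frac12\Big(1-\frac1{\Lambda(s,t)}\Big)n^2+o(n^2).
\]
\end{theorem}

\begin{corollary}\label{cor:exact}
Let $t\ge 3$ and $s-1=rt+\ell$, where $r\ge1$ and $0\le\ell<t$. Suppose that $\ell<t/2$ or $\ell<t-r$. If $\R(t,m)=o(n)$ and $m>\Q(t+1,n)$, then
\[
\RT(n,K_s,m)=\frac12\Big(1-\frac1r\Big)n^2+o(n^2).
\]
\end{corollary}

\begin{proof}
Construction~\ref{con:join} with $r$ equal classes and $t_i=t$ gives the lower bound. For the upper bound, take admissible $a_1,\dots,a_p$ and put $q=\sum a_i$. For every positive integer $a$,
\[
\frac{ta}{a+t-1}=a-\frac{a(a-1)}{a+t-1}\le a-\frac{2(a-1)}{t+1}.
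\]
So the sum defining $\Lambda$ is at most $q-2(q-p)/(t+1)$. If $q\le r$, this is at most $r$. If $q=r+i$ with $i\ge1$, then admissibility gives $\ell\ge t-r$ and $q-p\ge ti-\ell$, so the sum is at most $r+(2\ell-i(t-1))/(t+1)$. Thus $\Lambda(s,t)\le r$ if $\ell<t-r$, and in all cases
\begin{equation}\label{eq:Lambda}
\Lambda(s,t)\le r+\max\Big\{0,\frac{2\ell+1-t}{t+1}\Big\}.
\end{equation}
Now apply Theorem~\ref{thm:upper}.
\end{proof}

For these pairs $(s,t)$ there is therefore no further transition between $o(\Q(t,n))$ and $\Q(t+1,n)$. For $t=3$ we obtain
\[
\RT\big(n,K_s,o(\sqrt{n\log n})\big)\
\begin{cases}
=\frac{r-1}{2r}\,n^2+o(n^2)&\text{if $s=3r+1$ or $s=3r+2$,}\\[4pt]
\le\frac{2r-1}{4r+2}\,n^2+o(n^2)&\text{if $s=3r+3$.}
\end{cases}
\]
Table~\ref{tab} lists the first values, including those known from the papers cited above.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
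\begin{array}{c|ccccccccccc}
&K_6&K_7&K_8&K_9&K_{10}&K_{11}&K_{12}&K_{13}&K_{14}&K_{15}&K_{16}\\\hline
t=3&\le\frac16&\frac14&\frac14&\le\frac3{10}&\frac13&\frac13&\le\frac5{14}&\frac38&\frac38&\le\frac7{18}&\frac25\\
t=4&0&0&\le\frac3{16}&\frac14&\frac14&\frac14&\le\frac4{13}&\frac13&\frac13&\le\frac{11}{32}&\le\frac{13}{36}\\
t=5&0&0&0&0&\le\frac15&\frac14&\frac14&\frac14&\le\frac4{15}&\le\frac5{16}&\frac13
\end{array}
\]
\caption{Ramsey--Tur\'an densities at $o(\Q(t,n))$.}\label{tab}
\end{table}

\noindent\textbf{Remark.} Suppose that the graphs asked for in~\cite{BHS} exist, so that $K_{2t}$ has density $\frac{t-1}{4t}$. Then Theorem~\ref{thm:upper} is also sharp for $\ell\ge t/2$, provided that $r+1\ge2(t-\ell)$. Indeed, the join of $t-\ell$ such graphs and $r+1-2(t-\ell)$ graphs without $K_{t+1}$ is $K_s$-free, and with optimal class sizes it attains~\eqref{eq:Lambda}.

\medskip
Next we look inside the critical window, where $\R(t,m)$ is proportional to $n$.

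\begin{theorem}\label{thm:window}
Let $t\ge3$ and $s-1=r(t-1)+j$, where $r\ge2$ and $0\le j\le t-2$. There are $c,C>0$ such that the following holds. Suppose that $\R(t,m)=(\rho+o(1))n$ for a constant $\rho>0$. Put $x=1/r-\rho$ and write
\[
\RT(n,K_s,m)=\Big(\frac12\Big(1-\frac1r\Big)-\Delta\Big)n^2 .
\]
\begin{itemize}
\item[(a)] If $x\le0$ or $j\ge r$, then $\Delta=o(1)$.
\item[(b)] If $x>0$ and $1\le j<r$, then $cx^2-o(1)\le\Delta\le Cx^2+o(1)$.
\item[(c)] If $x>0$ and $j=0$, then $cx-o(1)\le\Delta\le Cx+o(1)$.
\end{itemize}
\end{theorem}

So the transition starts exactly where $\R(t,m)=n/r$, and it never starts with a jump. For instance, the density of $K_5$ leaves $1/4$ linearly, while that of $K_6$ leaves $1/4$ quadratically.

Our last result concerns the first open entry of Table~\ref{tab}.

\begin{theorem}\label{thm:book}
\begin{itemize}
\item[(a)] Let $\zeta>0$. If $G$ has $n$ vertices, $e(G)\ge(1/6+\zeta)n^2$ and $\alpha(G)=o(\sqrt{n\log n})$, then some triangle of $G$ has $\Omega(n)$ common neighbors.
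\item[(b)] For all $\delta,\eta>0$ and all large $n$ there is an $n$-vertex graph $G$ with
\[
e(G)\ge\frac{n^2}6-o(n^2)\qquad\text{and}\qquad\alpha(G)\le\delta\sqrt{n\log n}
\]
in which every triangle has at most $\eta n$ common neighbors.
\end{itemize}
\end{theorem}

Part (a) is essentially the argument of~\cite{EHSSS}; the new statement is (b). Since $\eta$ is independent of $\delta$, the common neighborhoods in (b) can be made far smaller than $\R(3,\delta\sqrt{n\log n})$. Hence the bound $1/6$ for $K_6$ cannot be improved by any proof that finds a triangle and then applies Ramsey's theorem to its common neighborhood.

\section{Tools}\label{sec:tools}

We quote two results. The first is F\"uredi's stability theorem~\cite{Fu}.

\begin{lemma}\label{lem:furedi}
If a $K_{r+1}$-free graph has $D$ edges fewer than the $r$-partite Tur\'an graph of the same order, then it can be made $r$-partite by deleting at most $D$ edges.
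\end{lemma}

The second follows from the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen~\cite{MOS}. The point is that $\kappa$ does not depend on $h$.

\begin{lemma}\label{lem:reverse}
For all $\theta,p\in(0,1)$ there is a $\kappa=\kappa(\theta,p)>0$ such that the following holds for every $h$. Let $\xi$ be uniform in $\Z_3^h$, and obtain $\xi'$ by resampling each coordinate of $\xi$ independently with probability $p$. If $A,B\subseteq\Z_3^h$ have density at least $\theta$, then $\Pr(\xi\in A,\ \xi'\in B)\ge\kappa$.
\end{lemma}

We also use a form of dependent random choice from~\cite{KKL,BCMM}.

\begin{lemma}\label{lem:drc}
Let $s,t\ge3$, $0<\gamma<1$ and $\beta=\gamma^{2t^2s}$, and let $n$ be large. Let $Z,W_1,\dots,W_q$ be disjoint vertex sets in an $n$-vertex graph, where $q\le s$. Suppose that every vertex of $Z$ has at least $\gamma|W_i|$ neighbors in each $W_i$. Then there is a $Z'\subseteq Z$ with $|Z'|\ge|Z|n^{-1/(2t)}-1$ in which any $t-1$ vertices have at least $\beta|W_i|$ common neighbors in each $W_i$.
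\end{lemma}

\begin{proof}
Pick $h=\lfloor\log n/(2ts\log(1/\gamma))\rfloor$ independent random vertices from each $W_i$. The expected size of their common neighborhood in $Z$ is at least $\gamma^{sh}|Z|\ge|Z|n^{-1/(2t)}$. A $(t-1)$-set violating the conclusion lies in this neighborhood with probability at most $\beta^h\le n^{-t}/\beta$, so the expected number of such sets is less than $1$. Delete a vertex from each of them.
\end{proof}

Fix $s$, $t$ and a small $\gamma>0$. Let $\beta$ be as above and let $\eps=\beta^s/(2s)$. Apply Szemer\'edi's Regularity Lemma with parameter $\eps$ to an $n$-vertex graph $G$. We obtain at least $1/\eps$, but boundedly many, clusters $V_i$ of equal size. Two clusters are adjacent in the \emph{cluster graph} if they form an $\eps$-regular pair of density at least $2\gamma$. Such an edge is \emph{heavy} if the density is at least $1-1/t+2\gamma$, and \emph{light} otherwise. All but at most $2\gamma n^2$ edges of $G$ join adjacent clusters.

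The next lemma puts the embedding arguments of~\cite{EHSSS,KKL,BCMM} in a general form.

\begin{lemma}\label{lem:embed}
Let $V_1,\dots,V_q$ form a clique in the cluster graph, where $q\le s$. Let $I\subseteq J\subseteq[q]$, and suppose that every edge inside $J$ with an end in $J\setminus I$ is heavy. Assume that $\alpha(G)<m$ and $\R(t,m)=O(n)$, and that $\R(t,m)=o(n)$ if $J\ne I$. Then $G$ contains a clique which has
\begin{itemize}
\item $t-1$ vertices in $V_i$ for each $i\notin J$,
\item $t$ vertices in $V_i$ for each $i\in J\setminus I$, and
\item $\Omega(n)$ common neighbors in $V_i$ for each $i\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
We process first the indices outside $J$, and then those in $J\setminus I$. For an unprocessed index $i$, let $W_i$ be the common neighborhood in $V_i$ of the vertices chosen so far. In each step $W_i$ will keep at least a $\beta$-fraction of its vertices, so always $|W_i|\ge\beta^s|V_i|=2s\eps|V_i|$.

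Suppose that $i$ is the next index. Let $Z$ be the set of vertices of $W_i$ having at least $(d(V_i,V_{i'})-\eps)|W_{i'}|$ neighbors in $W_{i'}$ for every other unprocessed $i'$. By regularity, $|Z|\ge|W_i|-s\eps|V_i|=\Omega(n)$.

If $i\notin J$, apply Lemma~\ref{lem:drc}. The set $Z'$ has more than $n^{1-1/t}$ vertices, so by \eqref{eq:gap} it contains a $K_{t-1}$, which we choose. If $i\in J\setminus I$, then $|Z|\ge\R(t,m)$, and we choose any $K_t$ in $Z$. At this stage all unprocessed indices lie in $J$. So each vertex of this $K_t$ misses at most $(1/t-\gamma)|W_{i'}|$ vertices of $W_{i'}$, and at least $t\gamma|W_{i'}|\ge\beta|W_{i'}|$ vertices remain.
\end{proof}

The resulting weighted Tur\'an problem can be solved for all $s$ and $t$ at once.

\begin{lemma}\label{lem:turan}
Let $\Gamma$ be a graph with heavy and light edges. Suppose that $(t-1)q+p\le s-1$ whenever a $q$-clique of $\Gamma$ contains a $p$-clique all of whose edges are heavy. Put $w_{ij}=1$ on heavy edges, $w_{ij}=1-1/t$ on light edges, and $w_{ij}=0$ otherwise. Then every probability vector $(x_i)$ satisfies
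\[
\sum_{i,j}w_{ij}x_ix_j\le1-\frac1{\Lambda(s,t)}.
\]
\end{lemma}

\begin{proof}
Take a maximizing vector with minimal support. The sum changes linearly when mass is moved between two non-adjacent vertices, so the support is a clique, say of order $q$. Let $p$ be the clique number of the graph of heavy edges on the support. Let $E$ be the sum of $x_ix_j$ over ordered heavy pairs. Then
\begin{equation}\label{eq:form}
1-\sum_{i,j}w_{ij}x_ix_j=\Big(1-\frac1t\Big)\sum_ix_i^2+\frac1t(1-E).
\end{equation}

Keep $(x_i)$ fixed. We replace the heavy graph by a complete multipartite graph with at most $p$ classes, without decreasing $E$, by the argument of Erd\H os~\cite{Er}. Choose a vertex whose heavy neighborhood $B$ has the largest mass. Make the complement of $B$ one class, join it completely to $B$, and repeat inside $B$, where the clique number is smaller. In this process the mass of no neighborhood decreases.

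Let the classes have $a_1,a_2,\dots$ vertices and masses $y_1,y_2,\dots$. The sequence $(a_k)$ is admissible in the definition of $\Lambda$, and $1-E\ge\sum_k y_k^2$. By two applications of the Cauchy--Schwarz inequality, \eqref{eq:form} is at least
\[
\sum_k y_k^2\Big(\frac{1-1/t}{a_k}+\frac1t\Big)\ge\Big(\sum_k\frac{ta_k}{a_k+t-1}\Big)^{-1}\ge\frac1{\Lambda(s,t)}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:window}}\label{sec:cliques}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be $K_s$-free with $\alpha(G)<m$. By Lemma~\ref{lem:embed} with $I=J=\emptyset$, the cluster graph has no $K_s$. The same lemma with $I=\emptyset$ and with $J$ a heavy clique then shows that the cluster graph satisfies the hypothesis of Lemma~\ref{lem:turan}. Adjacent clusters $V_i,V_j$ have density at most $w_{ij}+2\gamma$. Using the uniform vector in Lemma~\ref{lem:turan}, we get
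\[
e(G)\le\frac12\Big(1-\frac1{\Lambda(s,t)}\Big)n^2+3\gamma n^2 .
\]
Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We start with the constructions. By \eqref{eq:gap}, the $K_{t+1}$-free classes in Construction~\ref{con:join} can have any size up to $n$. If $j\ge r$, take $r$ equal classes of this kind. If $1\le j<r$ and $x>0$, take $r-j$ classes that are $K_t$-free and have size $\R(t,m)-1$, and divide the other vertices equally among $j$ classes that are $K_{t+1}$-free. All class sizes are $(1/r+O(x)+o(1))n$, so $\Delta\le Cx^2+o(1)$.

In the remaining cases let $m'=\Q(t+1,n)$. By \eqref{eq:ramsey}, $m'=n^{1/t+o(1)}$ and $m=n^{1/(t-1)+o(1)}$. The Erd\H os--Szekeres recursion gives
\[
\R(t,m-m')\ge\R(t,m)-m'\,\R(t-1,m)\ge \R(t,m)-m'm^{t-2}=(\rho-o(1))n .
\]
Join $r$ graphs of order $\min\{n/r,\R(t,m-m')-1\}$ that are $K_t$-free and have independence number less than $m-m'$. On the remaining vertices put a disjoint $K_{t+1}$-free graph with independence number at most $m'$. This shows that $\Delta\le C\max\{x,0\}+o(1)$.

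Now let $G$ be an extremal graph, and let $G'$ consist of its edges between adjacent clusters. As $(r+1)(t-1)\ge s$, Lemma~\ref{lem:embed} with $I=J=\emptyset$ shows that the cluster graph is $K_{r+1}$-free. Hence so is $G'$. Write $e(G')=(\frac12(1-\frac1r)-D)n^2$. Then $D\ge0$ and $\Delta\ge D-2\gamma$. Since $\gamma$ is arbitrary, this proves (a), and for (b) and (c) it suffices to bound $D$ from below.

By Lemma~\ref{lem:furedi}, some partition $A_1,\dots,A_r$ has at least $(\frac12(1-\frac1r)-2D)n^2$ crossing edges. The number of crossing pairs is $\frac12(1-\frac1r)n^2-\frac12\sum(|A_i|-n/r)^2$. Therefore $\big||A_i|-n/r\big|\le2\sqrt D\,n$, and at most $2Dn^2$ crossing pairs are non-adjacent. Call a vertex \emph{$\lambda$-good} if it has at most $\lambda n$ non-neighbors in the other classes. At most $4Dn/\lambda$ vertices are not $\lambda$-good. Below, $c$ is small in terms of $r$ and $t$.

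In case (b), suppose that $D<cx^2$ and let $\lambda=x/(4rt)$. Each class has at least $(\rho+x/2)n$ good vertices. Any $rt$ good vertices of the other classes together miss at most $xn/4$ of them, and $(\rho+x/4)n\ge\R(t,m)$. So we can greedily choose a $K_t$ of good vertices in every class, completely joined to the earlier ones. This gives a $K_{rt}$, and $rt\ge s$, a contradiction.

In case (c), suppose that $D<cx$ and let $\lambda=1/(4r^2t)$. The largest class has at least $(\rho+x/2)n$ good vertices, and we choose a $K_t$ among them. Every other class has at least $n/(2r)$ good vertices, of which at least $n/(4r)$ are adjacent to all vertices chosen before. By \eqref{eq:gap} we can choose a $K_{t-1}$ among these. This gives a clique of order $r(t-1)+1=s$, again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:book}}\label{sec:book}

For part (a), use the cluster graph with $t=3$ and $\gamma<\zeta/3$. If it has no heavy edge and no triangle, then Mantel's theorem gives $e(G)\le(\frac23+2\gamma)\frac{n^2}4+2\gamma n^2$, contrary to our assumption. Otherwise apply Lemma~\ref{lem:embed} to a heavy edge, with $J=\{1,2\}$ and $I=\{1\}$, or to a triangle, with $J=I=\{1\}$. We get a $K_3$ or a $K_4$ with $\Omega(n)$ common neighbors.

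We turn to part (b), and first describe the plan. We give the vertices labels from a fixed finite set, and join two copies of a sparse graph $H$ with density $2/3$ according to the labels. The task is to build $H$ with independence number less than $k=\delta\sqrt{n\log n}$ so that only certain triples of labels occur on triangles.

As in~\cite{HHKP}, $H$ is the union of a red and a blue blow-up of random graphs. We make two changes. First, the red graph is inhomogeneous, and its degrees are much larger than $k$. It puts an edge into every set that is spread over many classes of the blow-ups, however its labels are distributed. Second, we keep a blue edge inside a red neighborhood if it creates only permitted triangles. Red neighborhoods have just $e^{O(k)}$ subsets in total, so any constant proportion of permitted pairs suffices to put an edge into each large subset. This is where the factor $\sqrt{\log n}$ is used.

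Fix $\delta,\eta\in(0,1/10)$, and in the rest of this section put
\[
w=\delta^2/100,\qquad \eps=w/10^4 .
\]

\subsection{The labels}

Let $h$ be a large constant, $X=[h]\times\Z_3^h$ and $N=|X|$. Define a symmetric relation on $X$ by
\[
(a,\xi)\sim(b,\psi)\quad\Longleftrightarrow\quad \xi_b+\psi_a\ne0 .
\]
Each label is related to exactly $2N/3$ labels. Call a triple of labels \emph{thin} if at most $3\eta N$ labels are related to all three of them.

\begin{lemma}\label{lem:labels}
If $h$ is large enough, then there is a symmetric function $W\colon X^2\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(W1)] $W(x,x)\ge wN$ for every $x$.
\item[(W2)] $\sum_{x,y}W(x,y)\nu(x)\nu(y)\ge40/\eps$ for every probability distribution $\nu$ on $X$.
\item[(W3)] If $x\in X$, $Y\subseteq X$ and $\sum_{y\in Y}W(x,y)\ge2wN$, then $(x,y,y')$ is thin for some distinct $y,y'\in Y$.
\end{itemize}
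\end{lemma}

\begin{proof}
Let $\sigma\in\Z_3^h$ have independent coordinates, each equal to $0$ with probability $\eta$ and to each of $\pm1$ with probability $(1-\eta)/2$. Let $M$ be the symmetric transition matrix of the step $(a,\xi)\mapsto(a,\xi+\sigma)$. This is a noisy version of the walk on powers of a triangle used in~\cite{DMR}. Put
\[
\theta=\frac{\eps w}{160},\qquad \kappa=\kappa(\theta/2,3\eta),\qquad K=\frac{320}{\eps\theta\kappa},\qquad
W(x,y)=wN\mathbf 1_{x=y}+KN\,M(x,y).
\]
Note that $K$ does not depend on $h$. Property (W1) is clear.

For (W2), we may assume that $wN\sum\nu(x)^2\le40/\eps$. The set $A=\{x:\nu(x)\ge1/(2N)\}$ has $\nu(A)\ge1/2$, so $|A|\ge\theta N$ by the Cauchy--Schwarz inequality. Hence for at least $\theta h/2$ values of $a$, the set $A_a=\{\xi:(a,\xi)\in A\}$ has density at least $\theta/2$.

The step $\xi\mapsto\xi+\sigma$ can be performed by resampling each coordinate with probability $3\eta$ and then adding a uniform $\sigma'\in\{\pm1\}^h$. Fix $\sigma'$ and apply Lemma~\ref{lem:reverse} to $A_a$ and $A_a-\sigma'$. Averaging over $\sigma'$ and $a$ gives $\sum_{x,y\in A}M(x,y)\ge\theta\kappa N/2$. So the sum in (W2) is at least $KN\cdot(2N)^{-2}\cdot\theta\kappa N/2=40/\eps$.

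For (W3), let $x=(a,\xi)$. The assumption gives $\Pr((a,\xi+\sigma)\in Y)\ge w/K$. Let $\Sigma$ be the set of vectors $\sigma$ with $(a,\xi+\sigma)\in Y$ and with at most $2\eta h$ zero coordinates. For large $h$, both $\Sigma$ and $-\Sigma$ have probability at least $w/(2K)$. As in~\cite{BE}, we now use concentration of measure. By the bounded differences inequality, the Hamming distance between $\Sigma$ and $-\Sigma$ is at most $\sqrt{2h\log(2K/w)}\le\eta h$.

So there are $\sigma,\tau\in\Sigma$ with $\tau_b=-\sigma_b\ne0$ for all but at most $3\eta h$ indices $b$. For such a $b$ we have $\{\xi_b,\xi_b+\sigma_b,\xi_b+\tau_b\}=\Z_3$. Hence no label $(b,\psi)$ is related to all of $x$, $(a,\xi+\sigma)$ and $(a,\xi+\tau)$, and this triple is thin.
\end{proof}

From now on $X$ and $W$ are fixed, and implicit constants may depend on them.

\subsection{The sparse graph}

Put $L=\log n$ and $k=\delta\sqrt{nL}$, so that $nL/k=k/\delta^2$.

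\begin{construction}\label{con:H}
Let $U$ be a set of $n^{1-\eps}$ points, divided equally among the labels. Choose the following independently.
\begin{itemize}
\item A graph $F$ on $U$, in which points with labels $x,y$ are joined with probability $W(x,y)L/k$, independently for all pairs.
\item A graph $F'$ on $U$, in which each pair is joined independently with probability $wL/k$.
\item Two uniformly random maps $\pi,\pi'\colon[n]\to U$.
\end{itemize}
The label of $v\in[n]$ is the label of $\pi(v)$. Obtain triangle-free graphs $F_0$ and $F_0'$ from $F$ and $F'$ by deleting the edges of a maximal family of edge-disjoint triangles, chosen by a fixed rule. A pair $uv$ in $[n]$ is
\begin{itemize}
\item \emph{red} if $\pi(u)\pi(v)\in F_0$, and $\pi'(u),\pi'(v)$ have no common neighbor in $F'$;
\item \emph{blue} if $\pi'(u)\pi'(v)\in F_0'$, and for every common neighbor $z$ of $\pi(u),\pi(v)$ in $F$, the labels of $z,u,v$ form a thin triple.
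\end{itemize}
Let $H$ be the graph of all red or blue pairs.
\end{construction}

\begin{claim}\label{cl:thin}
The labels of every triangle of $H$ form a thin triple.
\end{claim}

\begin{proof}
Give each edge one of its colors. The triangle is not monochromatic, as $F_0$ and $F_0'$ are triangle-free. If two of its edges are blue, then the third cannot be red. So two edges are red and one is blue, and the definition of a blue pair gives the claim.
\end{proof}

For $z\in U$ let $\Gamma(z)=\{v:\pi(v)z\in F\}$ and $\Gamma'(z)=\{v:\pi'(v)z\in F'\}$. With high probability the following hold.
\begin{itemize}
\item[(P1)] All fibers of $\pi$ and $\pi'$ have size at most $2n^\eps$. Each label occurs on $(1+o(1))n/N$ vertices. All degrees in $F'$ are at most $kn^{-\eps}$.
\item[(P2)] If $z$ has label $x$, then $\Gamma(z)$ has at most $2kW(x,y)/(\delta^2N)$ vertices with label $y$. Every $\Gamma'(z)$ has at most $k/(50N)$ vertices with any given label.
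\item[(P3)] Every set $S$ of $k/2$ vertices has $|\pi(S)|\ge k/10$ or $|\pi'(S)|\ge k/10$.
\end{itemize}
Indeed, (P1) and (P2) follow from Chernoff's inequality, applied first to the degrees into each label class of $U$ and then to the maps. The probability that (P3) fails is at most
\[
n^{k/5}\binom n{k/2}\Big(\frac k{|U|}\Big)^{k}=n^{(1/5+1/4-1/2+\eps+o(1))k}=o(1).
\]
By (P2), $H$ has maximum degree $O(k)$.

The next claim shows that deleting the triangles does no harm. The argument is that of Erd\H os and Tetali~\cite{ET}, as used by Krivelevich~\cite{Kr}.

\begin{claim}\label{cl:survive}
Let $\mathcal P$ be a fixed set of pairs in $U$, and let $\mu$ be the expected number of edges of $F$ in $\mathcal P$. Then $\mathcal P$ contains no edge of $F_0$ with probability at most $2e^{-\mu/8}$. The same holds for $F'$ and $F_0'$.
\end{claim}

\begin{proof}
With probability at least $1-e^{-\mu/8}$, at least $\mu/2$ edges of $F$ lie in $\mathcal P$. If all of them are deleted, then $j=\lceil\mu/6\rceil$ edge-disjoint triangles of $F$ each contain a pair from $\mathcal P$. The expected number of triangles containing such a pair is $\mu'=O(\mu|U|L^2/k^2)=o(\mu)$. So this event has probability at most $(\mu')^j/j!\le(6e\mu'/\mu)^j\le e^{-\mu}$.
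\end{proof}

We also need to control the pairs with a common neighbor. Let $S\subseteq[n]$ with $|S|\le k$, and let $b$ be the largest number of vertices of $S$ in a fiber of $\pi$. Call $z\in U$ \emph{$F$-popular} for $S$ if $|\Gamma(z)\cap S|\ge k/(bL^3)$. Define $F'$-popular points in the same way, using $\pi'$ and $\Gamma'$.

\begin{claim}\label{cl:closed}
With high probability, the following hold uniformly for all nonempty $S$ with $|S|\le k$.
\begin{itemize}
\item[(i)] At most $b^2L^5$ points are $F$-popular.
\item[(ii)] Only $o(k)$ vertices of $S$ lie in $\Gamma(z)$ for two different $F$-popular points $z$.
\item[(iii)] Only $o(k^2)$ pairs of $S$ lie in $\Gamma(z)$ for some $z$ that is not $F$-popular.
\end{itemize}
The same holds for $F'$ and $\Gamma'$.
\end{claim}

\begin{proof}
Fix $\pi$ with fibers of size at most $2n^\eps$. The expected codegree of a pair in $F$ is $O(Ln^{-\eps})$, so with high probability all codegrees are at most $L$. For sets $Z,T\subseteq U$ of size at most $k$, the expected number of adjacent pairs in $Z\times T$ is $O(kL)$. By Chernoff's inequality and a union bound over at most $n^{2k}$ choices, with high probability this number is always at most $kL^2$.

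Write $d(z)=|\Gamma(z)\cap S|$. Taking $T=\pi(S)$, we get $\sum_{z\in Z}d(z)\le bkL^2$ whenever $|Z|\le k$. As $bL^2<n^{1/5}$, fewer than $k$ points have $d(z)>n^{1/5}$, and therefore
\begin{equation}\label{eq:sumd}
\sum_{d(z)>n^{1/5}}d(z)\le bkL^2 .
\end{equation}
This gives (i). The number of vertices in (ii) is at most $(b^2L^5)^2\cdot bL=o(k)$.

For (iii), by \eqref{eq:sumd} the non-popular points with $d(z)>n^{1/5}$ account for at most $k^2/L$ pairs. At most $bk$ pairs lie inside a fiber. The points of $\pi(S)$ with $d(z)\le n^{1/5}$ account for at most $kn^{2/5}=o(k^2)$ pairs.

It remains to treat the points $z\notin\pi(S)$ with $d(z)\le n^{1/5}$. Fix $S$. For $z\notin\pi(S)$, let $Y_z$ be the number of pairs of $\Gamma(z)\cap S$ with distinct images under $\pi$ if $d(z)\le n^{1/5}$, and let $Y_z=0$ otherwise. These variables are independent and lie in $[0,n^{2/5}]$. Their sum has expectation $O(|U|L^2)=o(k^2/L)$. By Chernoff's inequality it exceeds $k^2/L=\delta^2n$ with probability $\exp(-\Omega(n^{3/5}))$. A union bound over at most $n^k$ sets $S$ finishes the proof.
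\end{proof}

\subsection{The independence number}

\begin{claim}\label{cl:types}
With high probability, every set $T\subseteq[n]$ of one of the following four types contains an edge of $H$.
\begin{itemize}
\item[(1)] $|T|=\eps k$, both $\pi$ and $\pi'$ are injective on $T$, and $|\Gamma'(z)\cap T|\le k/L^3+1$ for all $z$.
\item[(2)] $|T|=k/10$, $\pi$ is injective on $T$, and $|\pi'(T)|\le2\eps k$.
\item[(3)] $|T|=k/10$, $\pi'$ is injective on $T$, $|\pi(T)|\le2\eps k$, and $|\Gamma(z)\cap T|\le k/20$ for all $z$.
\item[(4)] $|T|=k/20$, $\pi'$ is injective on $T$, and $T\subseteq\Gamma(z)$ for some $z$.
\end{itemize}
\end{claim}

\begin{proof}
There are at most $n^{\eps k}$ sets of type (1). By (P1), the number of sets of each of the types (2) and (3) is at most
\[
n^{2\eps k}\binom{4\eps kn^\eps}{k/10}\le n^{2.1\eps k}.
\]
By (P2), there are $e^{O(k)}$ sets of type (4).

For types (1) and (2), expose $\pi,\pi'$ and $F'$, and assume the parts of (P1), (P2) and Claim~\ref{cl:closed} that concern them. Call a pair of $T$ \emph{open} if it lies in no $\Gamma'(z)$. An open pair is red as soon as its image under $\pi$ is in $F_0$. Distinct pairs of $T$ have distinct images, and we apply Claim~\ref{cl:survive} to the images of the open pairs.

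\emph{Type (1).} By Claim~\ref{cl:closed}(ii), (iii) and the bound on $|\Gamma'(z)\cap T|$, all but $o(k^2)$ pairs are open. Applying (W2) to the distribution of the labels in $T$ gives
\[
\mu\ge\Big(\frac{(\eps k)^2}2\cdot\frac{40}\eps-o(k^2)\Big)\frac Lk=(20\eps-o(1))kL .
\]
So $T$ has no red edge with probability at most $n^{-2\eps k}$.

\emph{Type (2).} At least $k^2/(200N)-k$ pairs of $T$ have equal labels. By Claim~\ref{cl:closed}(ii), (iii) and (P2), at most $\frac12\cdot\frac k{10}\cdot\frac k{50N}+o(k^2)$ of them are not open. So at least $k^2/(300N)$ are open, and (W1) gives $\mu\ge wkL/300$. As $w=10^4\eps$, the failure probability is at most $n^{-4\eps k}$.

For types (3) and (4), expose $\pi,\pi'$ and $F$ instead, and assume the properties that concern them. Now call a pair $uv$ of $T$ \emph{open} if the labels of $z,u,v$ form a thin triple whenever $u,v\in\Gamma(z)$. An open pair is blue as soon as its image under $\pi'$ is in $F_0'$.

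\emph{Type (3).} By Claim~\ref{cl:closed}(ii) and (iii), at most $\frac12\cdot\frac k{10}\cdot\frac k{20}+o(k^2)$ pairs of $T$ lie in some $\Gamma(z)$. So at least $k^2/500$ pairs are open, and $\mu\ge wkL/500$. The failure probability is at most $2n^{-2.5\eps k}$.

\emph{Type (4).} Let $T\subseteq\Gamma(z)$, and let $x$ be the label of $z$. Let $Y$ be the set of labels occurring at least $k/(100N)$ times in $T$. These labels cover at least $k/25$ vertices of $T$, so (P2) gives
\[
\sum_{y\in Y}W(x,y)\ge\frac{\delta^2N}{50}=2wN .
\]
By (W3), $(x,y,y')$ is thin for some distinct $y,y'\in Y$. There are $\Omega(k^2)$ pairs in $T$ with labels $y$ and $y'$. Since $z$ is $F$-popular for $T$, Claim~\ref{cl:closed}(ii) and (iii) show that only $o(k^2)$ of them lie in $\Gamma(z')$ for some $z'\ne z$. The others are open. So $\mu=\Omega(kL)$, and the failure probability is $e^{-\Omega(kL)}$.

For each type, the failure probability times the number of sets is $o(1)$.
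\end{proof}

\begin{claim}\label{cl:alpha}
With high probability, $\alpha(H)<k$.
\end{claim}

\begin{proof}
We show that every set $S$ of $k$ vertices has a subset of one of the four types. Build $T\subseteq S$ greedily, starting from a single vertex. A vertex $v\in S$ may be added if $\pi(v)\notin\pi(T)$, $\pi'(v)\notin\pi'(T)$, and $v\notin\Gamma'(z)$ for every $z$ that is $F'$-popular for the current $T$. Since $\pi'$ stays injective on $T$, the threshold for popularity is $k/L^3$ throughout. So if $T$ reaches size $\eps k$, then it has type (1).

Suppose that the process stops earlier. Let $B$ consist of $\pi'(T)$ and the $F'$-neighbors of the $F'$-popular points. By Claim~\ref{cl:closed}(i) and (P1),
\[
|B|\le\eps k+L^5kn^{-\eps}\le2\eps k .
\]
Every $v\in S$ has $\pi(v)\in\pi(T)$ or $\pi'(v)\in B$. So some $S'\subseteq S$ of size $k/2$ has $|\pi'(S')|\le2\eps k$ or $|\pi(S')|\le\eps k$.

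In the first case, (P3) gives $|\pi(S')|\ge k/10$, so $S'$ contains a set of type (2). In the second case, (P3) gives a subset of $S'$ of size $k/10$ on which $\pi'$ is injective. This subset has type (3) or contains a set of type (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:book}(b)]
Fix a graph $H$ satisfying (P1), (P2) and $\alpha(H)<k$. Take two disjoint copies of $H$, and join two vertices in different copies if their labels are related. The resulting graph $G$ has $2n$ vertices, at least
\[
\Big(\frac23-o(1)\Big)n^2=\Big(\frac16-o(1)\Big)(2n)^2
\]
edges, and $\alpha(G)<2\delta\sqrt{n\log n}$.

A triangle inside one copy has $O(k)$ common neighbors in that copy. By Claim~\ref{cl:thin} it has at most $(3\eta+o(1))n$ common neighbors in the other copy. A triangle meeting both copies has $O(k)$ common neighbors in each. Since $\delta$ and $\eta$ were arbitrary, this proves the theorem for graphs of even order. For odd order, delete a vertex.
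\end{proof}

\section{Open problems}\label{sec:open}

In our graphs the common neighborhood of a triangle is small, but a $K_6$-free graph needs it to be triangle-free. So the question of~\cite{BHS} remains.

\begin{question}
What is the Ramsey--Tur\'an density of $K_6$ at $o(\sqrt{n\log n})$?
\end{question}

The proof for sets of type (4) used the factor $\log n$ in an essential way.

\begin{question}
Does Theorem~\ref{thm:book}(b) remain true with $\alpha(G)\le\delta\sqrt n$?
\end{question}

Finally, Lemma~\ref{lem:labels} does not involve Ramsey graphs, but Construction~\ref{con:H} is specific to triangles.

\begin{question}
Let $t\ge4$. Are there graphs with $\frac{t-1}{4t}n^2-o(n^2)$ edges and independence number $o(\Q(t,n))$ in which every $K_t$ has $o(n)$ common neighbors?
\end{question}

\end{document}
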